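\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[The optimal constant in the Trudinger inequality]
{The optimal constant in the Trudinger inequality for $M^{1,s}$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We find the optimal constant in the Trudinger inequality for $M^{1,s}$ functions on metric measure spaces with $\mu(B(x,r))\geq br^s$. It equals $(sb^{1/s}/\kappa)^{s/(s-1)}$, where $\kappa=3.5911\ldots$ solves $\kappa\log\kappa=\kappa+1$. As in Moser's theorem, the inequality holds at the critical value itself. The same constant works on balls and on unbounded spaces. We also find the best constants in the Lorentz--Sobolev inequality for all $1\leq p<s$ and in the Hansson--Brezis--Wainger inequality, and the exact leading term of the best Sobolev constant as $p\uparrow s$. One compact, connected, Ahlfors regular space shows that all these results are optimal.
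\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $(X,d,\mu)$ is a metric measure space: $X$ has more than one point, and $\mu$ is a Borel measure that is positive and finite on balls. For a measurable function $u$, let $D(u)$ be the set of measurable $g\geq0$ such that
\begin{equation}
\label{grad}
|u(x)-u(y)|\leq d(x,y)(g(x)+g(y)),
\qquad x,y\in X\setminus N,
\end{equation}
for some null set $N$. The space $M^{1,p}(X)$ of Haj\l{}asz \cite{H1} is formed by those $u\in L^p(X)$ for which $D(u)\cap L^p(X)\neq\varnothing$.

Sobolev embeddings for these spaces need only a lower bound for the measure of balls; see \cite{H1,H2,AGH}. In the bounded case the assumption is
\begin{equation}
\label{lower}
0<\mu(X)<\infty,
\qquad
\mu(B(x,r))\geq br^s
\quad\text{for } x\in X,\ 0<r\leq\diam X.
\end{equation}
When $p=s>1$, those papers give exponential integrability with power one. The power $s'=s/(s-1)$ of Trudinger \cite{T} was obtained for connected doubling spaces in \cite[Theorem~6.1]{HK}. Recently Alvarado, Dughayshim and Haj\l{}asz \cite[Theorem~1.1]{ADH} proved that \eqref{lower} alone implies
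\begin{equation}
\label{ADH}
\fint_X\exp\left[c_s\left(\frac{b^{1/s}|u-u_X|}{\Vert g\Vert_s}\right)^{s'}\right]d\mu\leq C_s
\end{equation}
for a sufficiently small $c_s>0$. They also proved that, for $1\leq p<s$ and $p^*=sp/(s-p)$, the Sobolev inequality
\begin{equation}
\label{sob}
\inf_{\gamma\in\R}\Vert u-\gamma\Vert_{p^*}\leq S\,b^{-1/s}\Vert g\Vert_p
\end{equation}
holds with $S=64\cdot2^s\big(\frac{s-1}{s-p}\big)^{1/s'}$.

A parallel line of work uses rearrangements on nonatomic spaces of infinite measure. Mart\'in and Ortiz \cite{MO} derived Lorentz and Hansson--Brezis--Wainger embeddings from an estimate for $u^{**}-u^*$, assuming that the measure is also doubling or satisfies a continuity condition. Mart\'in \cite{Ma} proved that estimate without the additional assumption. These results contain unspecified multiplicative constants.

In $\R^n$, Moser \cite{Mo} found the largest admissible constant in Trudinger's inequality and showed that the inequality is true with that constant. There are counterparts for many other operators and seminorms; see \cite{A,F,FM} and, for Sobolev--Slobodeckij spaces, \cite{LW}. We are not aware of one for $M^{1,s}$. The purpose of this paper is to prove it, assuming nothing beyond \eqref{lower}.

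The answer involves the number
\begin{equation}
\label{kappa}
\kappa=\min_{a>1}\frac{1+a}{\log a}=3.5911\ldots
\end{equation}
Differentiation shows that the minimum is attained at $a=\kappa$, so $\kappa\log\kappa=1+\kappa$. Our main result says that \eqref{ADH} holds with $c_s=(s/\kappa)^{s'}$.

\begin{theorem}
\label{T1}
Let $X$ be bounded and let \eqref{lower} hold with $s>1$ and $b>0$. If $u\in M^{1,s}(X)$ and $g\in D(u)\cap L^s(X)$, then
\begin{equation}
\label{moser}
\fint_X\exp\left[\left(\frac{s}{\kappa}\,\frac{b^{1/s}|u-u_X|}{\Vert g\Vert_s}\right)^{s'}\right]d\mu\leq C_s.
\end{equation}
\end{theorem}

We will see in Theorem~\ref{T5} that, for every $s>1$, no smaller number can replace $\kappa$.

\begin{remark}
For Lebesgue measure in $\R^n$ we have $s=n$ and $b=|B(0,1)|$, and Moser's constant is $(nb^{1/n})^{n'}$. Moreover, \eqref{grad} gives $|\nabla u|\leq2g$ at the points where $u$ is approximately differentiable and $g$ is approximately continuous. So for compactly supported functions Moser's theorem gives the exponent in \eqref{moser} with $2$ in place of $\kappa$. Passing to arbitrary metric measure spaces therefore costs a factor $\kappa/2$ that does not depend on the dimension.
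\end{remark}

The same method gives other best constants. Let $v^*$ be the decreasing rearrangement of $v$. For $1\leq p<s$ put
\[
\Vert v\Vert_{p^*,p}=\left(\int_0^\infty v^*(t)^p\,t^{-p/s}\,dt\right)^{1/p},
\qquad
H_{s,p}=\min_{a>1}\frac{a^{s/p}+1}{a^{s/p-1}-1}.
\]
Let $S_{s,p}$ be the least $S$ for which \eqref{sob} holds on all bounded spaces satisfying \eqref{lower}.

\begin{theorem}
\label{T2}
Let $X$ be bounded and let \eqref{lower} hold with $s>1$ and $b>0$. Let $u\in M^{1,p}(X)$ and $g\in D(u)\cap L^p(X)$.
\begin{enumerate}
\item If $1\leq p<s$, then
\begin{equation}
\label{lorentz}
\inf_{\gamma\in\R}\Vert u-\gamma\Vert_{p^*,p}\leq H_{s,p}\,b^{-1/s}\Vert g\Vert_p.
\end{equation}
\item If $p=s$, then
\begin{equation}
\label{hbw}
\inf_{\gamma\in\R}\left(\int_0^{\mu(X)}
\left(\frac{(u-\gamma)^*(t)}{\log(\kappa^s\mu(X)/t)}\right)^s\frac{dt}{t}\right)^{1/s}
\leq\frac{\kappa}{s-1}\,b^{-1/s}\Vert g\Vert_s.
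\end{equation}
\item The best Sobolev constants satisfy
\begin{equation}
\label{limit}
\lim_{p\uparrow s}\left(\frac{s-p}{s-1}\right)^{1/s'}S_{s,p}=\kappa\,s^{-1/s}.
\end{equation}
\end{enumerate}
\end{theorem}

The Euclidean prototypes of \eqref{lorentz} and \eqref{hbw} are due to Alvino \cite{Al}, and to Hansson \cite{Ha} and Brezis and Wainger \cite{BW}. In view of \cite{MO,Ma}, what is new here is the constants and not the target spaces. The limit \eqref{limit} should be compared with the upper bound $64\cdot2^s$ from \cite{ADH}.

Next we state the local version of Theorem~\ref{T1}. Its hypotheses are those of \cite[Theorem~1.4]{ADH}.

\begin{theorem}
\label{T3}
Let $s>1$, $b,R_o>0$, $1<\sigma\leq2$, $B=B(z,R)$ and $L=\min\{R_o,(\sigma-1)R\}$. Suppose that $\mu(B(x,r))\geq br^s$ for $x\in\sigma B$ and $0<r\leq R_o$. If $u\in M^{1,s}(\sigma B)$ and $g\in D(u)\cap L^s(\sigma B)$, then
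\begin{equation}
\label{local}
\fint_B\exp\left[\left(\frac{s}{\kappa}\,\frac{b^{1/s}|u-u_B|}{\Vert g\Vert_{L^s(\sigma B)}}\right)^{s'}\right]d\mu
\leq\exp\big(C_s(R/L)^{s'}\big).
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem~1.4(2)]{ADH} the exponent contains the factor $(L/R)^{s'}$, which may be arbitrarily small. Raising \eqref{local} to the power $(L/R)^{s'}\leq1$ and using Jensen's inequality recovers that estimate, with $c_s=(s/\kappa)^{s'}$.
\end{remark}

Boundedness of $X$ can be dropped if we use the full Sobolev norm, as Ruf \cite{R} and Li and Ruf \cite{LR} did in $\R^n$. Let
$\mathcal E_s(t)=\sum_{j}t^{js'}/j!$, where the sum is over integers $j\geq s-1$.

\begin{theorem}
\label{T4}
Let $s>1$ and $b,R_o>0$. Suppose that $\mu(B(x,r))\geq br^s$ for $x\in X$ and $0<r\leq R_o$. If $u\in M^{1,s}(X)$, $g\in D(u)$ and $R_o^{-s}\Vert u\Vert_s^s+\Vert g\Vert_s^s\leq1$, then
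\begin{equation}
\label{ruf}
\int_X\mathcal E_s\Big(\frac{s}{\kappa}\,b^{1/s}|u|\Big)\,d\mu\leq C_s\,bR_o^s.
\end{equation}
\end{theorem}

The last result shows that none of these constants can be improved, even if the space is assumed to be connected and Ahlfors regular.

\begin{theorem}
\label{T5}
For every $s>1$ there is a compact, connected, Ahlfors $s$-regular space $(X,d,\mu)$ of diameter one that satisfies \eqref{lower} with $b=1$ and has the following properties.
\begin{enumerate}
\item If $\Psi\geq0$ is continuous and $\Psi(t)e^{-t^{s'}}\to\infty$ as $t\to\infty$, then
\[
\sup\int_X\Psi\left(\frac{s}{\kappa}\,\frac{|u-u_X|}{\Vert g\Vert_s}\right)d\mu=\infty,
\]
where the supremum is over $u\in M^{1,s}(X)$ and $g\in D(u)\cap L^s(X)$. Likewise, $\Psi$ cannot replace the exponential functions in \eqref{local} and \eqref{ruf}. In particular, all three inequalities fail if $\kappa$ is decreased.
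\item The constants $H_{s,p}$ in \eqref{lorentz} and $\kappa/(s-1)$ in \eqref{hbw} cannot be decreased.
\item Let $2-1/s\leq p<s$ and $\beta=(s-p)/(p-1)$. If \eqref{sob} holds on $X$, then $S\geq\kappa(s+\beta)^{-1/p}\beta^{-1/p'}$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not find $S_{s,p}$ for a fixed $p<s$, nor the best constants when $p<1$, $p=s\leq1$ or $p>s$. We also make no attempt to optimize the right-hand side of \eqref{moser}.
\end{remark}

Let us describe the method. As in \cite{H1,H2,ADH}, we move from one sublevel set of $g$ to the next along a chain of points. In those papers the values of $g$ form a geometric progression. Here the lengths of the steps do, and we average over all shifts of the progression. A progression with ratio $a$ then costs $(1+a)/\log a$, which explains \eqref{kappa}. Randomly shifted geometric progressions, together with this minimization, are well known in search theory and approximation algorithms \cite{KRT,GK}, and we borrow the device from there. The endpoint is reached through Moser's one-dimensional lemma. For the optimality we construct a metric in which the averaged chain estimate loses nothing.

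\subsection*{Notation}
Constants $C_s,c_s>0$ depend only on $s$ and may differ at each occurrence. We write $v_A=\fint_Av\,d\mu$ for the mean of $v$ over $A$, $\sigma B(z,R)=B(z,\sigma R)$, and $p'=p/(p-1)$. Whenever we divide by a norm of $g$, that norm is assumed to be positive. The supremum of an empty set of nonnegative numbers is $0$, and the null set $N$ in \eqref{grad} is chosen so that $u$ and $g$ are finite outside it. We put
\[
v^*(t)=\inf\{\lambda\geq0:\mu(\{|v|>\lambda\})\leq t\},
\qquad
v^{**}(t)=\frac1t\int_0^tv^*(\tau)\,d\tau.
\]
We use the following standard facts \cite[Chapter~2]{BS}, which hold for measures with or without atoms: $v^*$ and $|v|$ are equimeasurable, $\mu(\{|v|>v^*(t)\})\leq t$, and $\fint_A|v|\,d\mu\leq v^{**}(t)$ whenever $t\leq\mu(A)<\infty$.

\section{Global estimates}

Theorems~\ref{T1} and~\ref{T2} rest on the following rearrangement inequality.

\begin{lemma}
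\label{L1}
Let $X$ be bounded and satisfy \eqref{lower}. Let $u\in M^{1,p}(X)$ and $g\in D(u)\cap L^p(X)$. Put
\[
M=\mu(X),\qquad L=(M/b)^{1/s},\qquad G(r)=g^*(br^s).
\]
Then there is $\gamma\in\R$ such that $|u-\gamma|\leq Lg$ almost everywhere and, for all $r>0$ and $a>1$,
\begin{align}
\label{chain}
(u-\gamma)^*(br^s)&\leq\sum_{j=0}^\infty a^{j+1}r\big(G(a^jr)+G(a^{j+1}r)\big),\\
\label{key}
(u-\gamma)^*(br^s)&\leq\kappa\int_{r/\kappa}^\infty G(\tau)\,d\tau.
\end{align}
\end{lemma}

\begin{proof}
By \eqref{lower}, $\diam X\leq L$. A ball of radius $r>\diam X$ equals $X$, so $\mu(B(x,r))\geq br^s$ for all $0<r\leq L$. Note also that $G(r)=0$ for $r\geq L$.

For $x,y\notin N$, \eqref{grad} gives $u(x)-Lg(x)\leq u(y)+Lg(y)$. Hence $\gamma=\sup_{X\setminus N}(u-Lg)$ is finite, and $|u-\gamma|\leq Lg$ on $X\setminus N$. Define
\[
E_r=\{x\in X\setminus N: g(x)\leq G(r)\},
\qquad
U(r)=\sup_{E_r}|u-\gamma|.
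\]
The function $U$ is nonincreasing and $U\leq LG$. In particular, $U$ is finite and vanishes on $[L,\infty)$. Since $\mu(X\setminus E_r)\leq br^s$, we have
\begin{equation}
\label{starU}
(u-\gamma)^*(br^s)\leq U(r).
\end{equation}

We claim that
\begin{equation}
\label{step}
U(\rho)\leq U(r)+r\big(G(\rho)+G(r)\big),
\qquad 0<\rho<r.
\end{equation}
If $r\geq L$, this follows from $U(\rho)\leq LG(\rho)$. If $r<L$, take $x\in E_\rho$ and $r'\in(r,L)$. Then
\[
\mu(B(x,r'))>br^s\geq\mu(X\setminus E_r),
\]
so there is a point $y\in B(x,r')\cap E_r$. Therefore
\[
|u(x)-\gamma|\leq|u(y)-\gamma|+d(x,y)(g(x)+g(y))\leq U(r)+r'\big(G(\rho)+G(r)\big).
\]
Letting $r'\downarrow r$ and taking the supremum over $x$ proves \eqref{step}.

Applying \eqref{step} to consecutive terms of $r,ar,a^2r,\ldots$ bounds $U(r)$ by the right-hand side of \eqref{chain}, and \eqref{chain} follows from \eqref{starU}. Now take $a=\kappa$ and start the progression at $\rho\in[r/\kappa,r]$. Collecting the terms gives
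\[
U(r)\leq U(\rho)\leq(1+\kappa)\sum_{j=0}^\infty\kappa^j\rho\,G(\kappa^j\rho).
\]
Integrating over $[r/\kappa,r]$ with respect to $d\rho/\rho$, we get
\begin{equation}
\label{average}
U(r)\log\kappa\leq(1+\kappa)\sum_{j=0}^\infty\int_{\kappa^{j-1}r}^{\kappa^jr}G(\tau)\,d\tau
=(1+\kappa)\int_{r/\kappa}^\infty G(\tau)\,d\tau.
\end{equation}
Since $1+\kappa=\kappa\log\kappa$, this proves \eqref{key}.
\end{proof}

We will often use \eqref{key} in the variable $t=br^s$. For $s>1$, $M=bL^s$ and $0<r\leq L$,
\begin{equation}
\label{change}
sb^{1/s}\int_{r/\kappa}^LG(\tau)\,d\tau=\int_{t/\kappa^s}^Mg^*(\tau)\,\tau^{-1/s'}\,d\tau.
\end{equation}

We also need Moser's lemma. It was proved in \cite{Mo} for $s\geq2$. For all $s>1$ it is a special case of \cite[Lemma~1]{A}; see also \cite{J}.

\begin{lemma}
\label{L2}
Let $s>1$, $\varphi\geq0$, $\int_0^\infty\varphi^s\leq1$ and $\Phi(z)=\int_0^z\varphi$. Then
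$\int_0^\infty\exp(\Phi(z)^{s'}-z)\,dz\leq C_s$.
\end{lemma}

The next lemma allows lower order terms. Perturbations of this kind appear in \cite{A,F,FM}. We give a proof because we need the dependence on $\Lambda$.

\begin{lemma}
\label{L3}
Let $s>1$, $M>0$, $\Lambda\geq1$ and $\eta\geq0$. Let $h,w\geq0$ be measurable functions on $(0,M)$ such that $\eta^s+\int_0^Mh^s\leq1$ and
\[
w(t)\leq\int_{t/\kappa^s}^Mh(\tau)\tau^{-1/s'}\,d\tau
+\Lambda\left(\eta+M^{-1/s'}\int_0^Mh(\tau)\,d\tau\right),
\qquad 0<t<M.
\]
Then $M^{-1}\int_0^M\exp(w(t)^{s'})\,dt\leq\exp(C_s\Lambda^{s'})$.
\end{lemma}

\begin{proof}
Let $f(y)=(Me^{-y})^{1/s}h(Me^{-y})$, so that $\int_0^\infty f^s=\int_0^Mh^s$. With $t=\kappa^sMe^{-y}$, the hypothesis becomes
\[
w(t)\leq F(y):=\int_0^yf(\tau)\,d\tau+\Lambda\eta+\Lambda\int_0^\infty f(\tau)e^{-\tau/s'}\,d\tau.
\]
It is thus enough to show that $\int_0^\infty\exp(F(y)^{s'}-y)\,dy\leq\exp(C_s\Lambda^{s'})$.

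Put $k(y)=1+\Lambda e^{-y/s'}$ and $z(y)=\Lambda^{s'}+\int_0^yk^{s'}$. Since $0\leq k(y)^{s'}-1\leq C_s\Lambda^{s'}e^{-y/s'}$, we have
\begin{equation}
\label{z}
z'(y)\geq1,\qquad z(y)\leq y+C_s\Lambda^{s'}.
\end{equation}
Define $\varphi=\eta\Lambda^{1-s'}$ on $(0,\Lambda^{s'})$ and $\varphi(z(y))=f(y)k(y)^{1-s'}$ for $y>0$. Let $\Phi(z)=\int_0^z\varphi$. The identity $s(1-s')+s'=0$ yields
\[
\int_0^\infty\varphi^s=\eta^s+\int_0^\infty f^s\leq1,
\qquad
\Phi(z(y))=\Lambda\eta+\int_0^yfk.
\]
By H\"older's inequality,
\[
F(y)=\Phi(z(y))+\Lambda\int_y^\infty f(\tau)e^{-\tau/s'}\,d\tau\leq\Phi(z(y))+\Lambda e^{-y/s'}
\]
and $\Phi(z(y))\leq z(y)^{1/s'}\leq C_s\Lambda(1+y)^{1/s'}$. The mean value theorem now gives
\[
F(y)^{s'}\leq\Phi(z(y))^{s'}+C_s\Lambda^{s'}e^{-y/s'}(1+y)^{1/s}
\leq\Phi(z(y))^{s'}+C_s\Lambda^{s'}.
\]
Combining this with \eqref{z}, we obtain
\[
\int_0^\infty\exp(F(y)^{s'}-y)\,dy\leq\exp(C_s\Lambda^{s'})\int_0^\infty\exp(\Phi(z)^{s'}-z)\,dz,
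\]
and Lemma~\ref{L2} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Normalize $\Vert g\Vert_s=1$, and let $M$, $L$, $\gamma$ be as in Lemma~\ref{L1}. Averaging the inequality $|u-\gamma|\leq Lg$ gives
\[
b^{1/s}|u_X-\gamma|\leq M^{1/s}g_X=M^{-1/s'}\int_0^Mg^*(\tau)\,d\tau.
\]
Since $(u-u_X)^*\leq(u-\gamma)^*+|u_X-\gamma|$, it follows from \eqref{key} and \eqref{change} that
\[
w=\frac s\kappa\,b^{1/s}(u-u_X)^*
\]
satisfies the hypothesis of Lemma~\ref{L3} with $h=g^*$, $\eta=0$ and $\Lambda=s$. By equimeasurability, the conclusion of that lemma is \eqref{moser}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We keep the notation of Lemma~\ref{L1} and put $v=u-\gamma$.

\medskip
\noindent
{\sc The subcritical case $1\leq p<s$.}
Write $[F]=\big(\int_0^\infty|F(r)|^p\,sr^{s-1}\,dr\big)^{1/p}$. Then
\[
[G]=b^{-1/p}\Vert g\Vert_p,
\qquad
[G(a^j\,\cdot\,)]=a^{-js/p}[G],
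\qquad
\Vert v\Vert_{p^*,p}=b^{1/p^*}\big[v^*(br^s)/r\big].
\]
Divide \eqref{chain} by $r$ and apply Minkowski's inequality. This gives
\[
\big[v^*(br^s)/r\big]\leq\sum_{j=0}^\infty a^{j+1}a^{-js/p}(1+a^{-s/p})[G]
=\frac{a^{s/p}+1}{a^{s/p-1}-1}\,[G].
\]
Minimizing over $a$ proves
\begin{equation}
\label{strong}
\Vert v\Vert_{p^*,p}\leq H_{s,p}\,b^{-1/s}\Vert g\Vert_p,
\end{equation}
and hence \eqref{lorentz}.

\medskip
\noindent
{\sc The critical case $p=s$.}
Let $f(y)=(Me^{-y})^{1/s}g^*(Me^{-y})$ and $y=\log(\kappa^sM/t)$. By \eqref{key} and \eqref{change},
\[
v^*(t)\leq\frac\kappa s\,b^{-1/s}\int_0^yf(\tau)\,d\tau.
\]
Hardy's inequality
\[
\int_0^\infty\Big(\frac1y\int_0^yf\Big)^s\,dy\leq(s')^s\int_0^\infty f^s=(s')^s\Vert g\Vert_s^s
\]
then yields \eqref{hbw}, because $s'/s=1/(s-1)$.

\medskip
\noindent
{\sc The limit $p\uparrow s$.}
Let $1<p<s$ and $\beta=(s-p)/(p-1)$. By \eqref{key} and H\"older's inequality,
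\[
v^*(br^s)\leq\kappa s^{-1/p}[G]\left(\int_{r/\kappa}^\infty\tau^{-1-\beta}\,d\tau\right)^{1/p'}
=\kappa s^{-1/p}\beta^{-1/p'}(r/\kappa)^{-s/p^*}[G].
\]
Consequently,
\[
W:=\sup_{t>0}t^{1/p^*}v^*(t)\leq\kappa^{s/p}s^{-1/p}\beta^{-1/p'}b^{-1/s}\Vert g\Vert_p.
\]
Since $v^*(t)^{p^*}\leq W^{p^*-p}v^*(t)^pt^{-p/s}$, we have $\Vert v\Vert_{p^*}\leq W^{p/s}\Vert v\Vert_{p^*,p}^{1-p/s}$. Together with \eqref{strong}, this proves the upper bound in
\begin{equation}
\label{twosided}
\kappa(s+\beta)^{-1/p}\beta^{-1/p'}\leq S_{s,p}\leq\kappa s^{-1/s}\beta^{-(p-1)/s}H_{s,p}^{1-p/s}.
\end{equation}
The lower bound, for $p\geq2-1/s$, is Theorem~\ref{T5}(3), which is proved independently in Section~\ref{example}.

Taking $a=e$ in the definition of $H_{s,p}$ gives $1\leq H_{s,p}\leq C_s/(s-p)$, so $H_{s,p}^{1-p/s}\to1$ as $p\uparrow s$. Also $\beta(s-1)/(s-p)\to1$ and $\beta^{s-p}\to1$. Hence both bounds in \eqref{twosided} are asymptotic to $\kappa s^{-1/s}\big(\frac{s-1}{s-p}\big)^{1/s'}$, and \eqref{limit} follows.
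\end{proof}

\section{Local estimates and unbounded spaces}

When the lower bound for the measure is known only for small balls, the chain has to be stopped early. This adds one term to \eqref{key}.

\begin{lemma}
\label{L4}
Let $A\subset\Omega\subset X$ be measurable and let $L>0$. Suppose that
\[
B(x,r)\subset\Omega\quad\text{and}\quad\mu(B(x,r))\geq br^s
\qquad\text{whenever } x\in\Omega,\ \dist(x,A)+r\leq L.
\]
Let $v$ and $g\in L^s(\Omega)$ satisfy \eqref{grad} on $\Omega\setminus N$, and extend both by zero. Put $G(r)=g^*(br^s)$, $E_r=\{x\in\Omega\setminus N:g(x)\leq G(r)\}$ and $K=\sup_{E_{L/(2\kappa)}}|v|$. Then
\[
(v\chi_A)^*(br^s)\leq\kappa\int_{r/\kappa}^LG(\tau)\,d\tau+K,
\qquad 0<r\leq L.
\]
\end{lemma}

\begin{proof}
Let $U(\rho)=\sup\{|v(x)|:x\in E_\rho,\ \dist(x,A)\leq2\rho\}$. Since $\mu(\Omega\setminus E_\rho)\leq b\rho^s$,
\begin{equation}
\label{locU}
(v\chi_A)^*(br^s)\leq(v\chi_A)^*(b\rho^s)\leq U(\rho),
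\qquad 0<\rho\leq r.
\end{equation}
If $\rho\geq L/(2\kappa)$, then $U(\rho)\leq K$.

Suppose that $\rho<L/(2\kappa)$, $x\in E_\rho$ and $\dist(x,A)\leq2\rho$. As $\kappa>2$, we may choose $r'$ with $\kappa\rho<r'<(2\kappa-2)\rho$. Then $\dist(x,A)+r'<2\kappa\rho<L$, so $B(x,r')$ lies in $\Omega$ and has measure greater than $b(\kappa\rho)^s$. It therefore contains a point $y\in E_{\kappa\rho}$, and $\dist(y,A)\leq2\kappa\rho$. Applying \eqref{grad} to $x,y$ and letting $r'\downarrow\kappa\rho$, we get
\[
U(\rho)\leq U(\kappa\rho)+\kappa\rho\big(G(\rho)+G(\kappa\rho)\big).
\]
We iterate this inequality until the radius first reaches $L/(2\kappa)$. All the radii that occur are less than $L/2$. Hence, for every $\rho>0$,
\[
U(\rho)\leq K+(1+\kappa)\sum_{j=0}^\infty\kappa^j\rho\,(G\chi_{(0,L)})(\kappa^j\rho).
\]
It remains to insert this in \eqref{locU} and average over $\rho\in[r/\kappa,r]$ as in \eqref{average}.
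\end{proof}

In both proofs below $M=bL^s$, and we use the estimate
\begin{equation}
\label{top}
G\big(L/(2\kappa)\big)\leq g^{**}\big(M/(2\kappa)^s\big)\leq(2\kappa)^sg^{**}(M).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T3}]
Assume that $\Vert g\Vert_{L^s(\sigma B)}=1$. Since $L\leq R_o$ and $R+L\leq\sigma R$, Lemma~\ref{L4} applies with $A=B$, $\Omega=\sigma B$ and $v=u-u_B$. Since also $L\leq R$, we have $M\leq\mu(B(z,L))\leq\mu(B)$, and so $g_B\leq g^{**}(M)$.

Averaging \eqref{grad} over $y\in B$ gives $|v(x)|\leq4R(g(x)+g_B)$ for $x\in\sigma B\setminus N$. Thus, by \eqref{top},
\[
b^{1/s}K\leq C_sb^{1/s}R\,g^{**}(M)=C_s\frac RL\,M^{-1/s'}\int_0^Mg^*(\tau)\,d\tau.
\]
By \eqref{change}, the function $w=\frac s\kappa b^{1/s}(v\chi_B)^*$ satisfies the hypothesis of Lemma~\ref{L3} with $h=g^*$, $\eta=0$ and $\Lambda=C_sR/L$. As $w$ is nonincreasing and $M\leq\mu(B)$, the left-hand side of \eqref{local} equals
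\[
\frac1{\mu(B)}\int_0^{\mu(B)}\exp(w^{s'})\,dt\leq\frac1M\int_0^M\exp(w^{s'})\,dt\leq\exp\big(C_s(R/L)^{s'}\big).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Apply Lemma~\ref{L4} with $A=\Omega=X$, $L=R_o$ and $v=u$. Put $\eta=\Vert u\Vert_s/R_o$. For $x\notin N$ the ball $B=B(x,L)$ has measure at least $M$, so
\[
|u(x)|\leq\fint_B|u|\,d\mu+L(g(x)+g_B)\leq b^{-1/s}\eta+L\big(g(x)+g^{**}(M)\big).
\]
By \eqref{top}, $b^{1/s}K\leq\eta+C_sM^{-1/s'}\int_0^Mg^*$. Hence Lemma~\ref{L3} applies to $w=\frac s\kappa b^{1/s}u^*$ with $h=g^*$ and $\Lambda=C_s$, and it gives
\[
\int_0^M\mathcal E_s(w)\,dt\leq\int_0^M\exp(w^{s'})\,dt\leq C_sM.
\]
Next, $\int_0^\infty w^s=(s/\kappa)^s\eta^sM\leq s^sM$, so $w\leq s$ on $[M,\infty)$. Every power in the series defining $\mathcal E_s$ is at least $s$, so $\mathcal E_s(t)\leq C_st^s$ for $0\leq t\leq s$. Therefore $\int_M^\infty\mathcal E_s(w)\,dt\leq C_sM$. Adding the two estimates proves \eqref{ruf}.
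\end{proof}

\section{The extremal space}
\label{example}

\begin{proof}[Proof of Theorem~\ref{T5}]
We first define a metric and a measure on an interval, and thicken the interval to an Ahlfors regular cone. Then we describe the test functions and evaluate each inequality on them.

\medskip
\noindent
{\sc The interval.}
On $I=[0,1]$ let
\[
\varrho(x,y)=\min\big\{\max\{x,y\},\,(s+1)|x-y|\big\}.
\]
The first expression makes \eqref{step} sharp. The second one ensures that small balls have enough measure.

Clearly $|x-y|\leq\varrho(x,y)\leq(s+1)|x-y|$. To check the triangle inequality, suppose first that $\varrho(x,y)=\max\{x,y\}$. Then
\[
\varrho(x,z)\leq\max\{x,z\}\leq\max\{x,y\}+|y-z|\leq\varrho(x,y)+\varrho(y,z).
\]
The case $\varrho(y,z)=\max\{y,z\}$ is symmetric. In the remaining case both distances equal $s+1$ times the Euclidean ones, and the inequality is clear. So $\varrho$ is a metric.

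Let $m$ be the measure on $I$ with density $sx^{s-1}$ on $[0,1/2]$ and $s+1$ on $(1/2,1]$. This density lies between $sx^{s-1}$ and $C_sx^{s-1}$.

\begin{lemma}
\label{L5}
Let $0<r\leq x\leq1$ and $J=\{y\in I:(s+1)|x-y|<r\}$. Then $m(J)\geq r^s$ and $m(J)\geq c_sx^{s-1}r$.
\end{lemma}

\begin{proof}
Put $\tau=1/(s+1)<1/2$. The second bound holds because $J$ contains $(x-\tau r,x)$, which is a subset of $(x/2,x)$. If $x+\tau r\leq1$, then, since $x\geq r$,
\begin{align*}
m(J)&\geq(x+\tau r)^s-(x-\tau r)^s\geq r^s\big((1+\tau)^s-(1-\tau)^s\big)\\
&\geq r^s\big((1+s\tau)-(1-\tau)\big)=r^s.
\end{align*}
Otherwise $J$ contains $(1-\tau r,1]$, where the density is $s+1$, so $m(J)\geq r\geq r^s$.
\end{proof}

\noindent
{\sc The metric measure space.}
Let $Y=\{0,1\}^{\mathbb N}$ carry the uniform product measure $\nu$ and the metric $d_Y(\xi,\zeta)=2^{-(n-1)/(s-1)}$, where $n\geq1$ is the first index with $\xi_n\neq\zeta_n$. Up to notation, this is the ultrametric Cantor set used in \cite[Section~5]{ADH}, taken with dimension $s-1$. Its diameter is one and its balls are cylinders, so
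\[
\tfrac12t^{s-1}\leq\nu(B_Y(\xi,t))\leq t^{s-1},\qquad 0<t\leq1.
\]
The upper bound is trivially true for $t>1$ as well.

Let $X$ be $I\times Y$ with $\{0\}\times Y$ collapsed to a point, and let $\mu$ be the image of $m\times\nu$. For a number $\theta\in(0,1]$ to be fixed below, define
\begin{align*}
\delta\big((x,\xi),(y,\zeta)\big)&=|x-y|+\theta\min\{x,y\}\,d_Y(\xi,\zeta),\\
d\big((x,\xi),(y,\zeta)\big)&=\max\big\{\varrho(x,y),\,\delta\big((x,\xi),(y,\zeta)\big)\big\}.
\end{align*}
We check the triangle inequality for $\delta$, for endpoints with first coordinates $x,z$ and an intermediate point with first coordinate $y$. It is clear if $y\geq\min\{x,z\}$. If $y=\min\{x,z\}-\ell$ with $\ell>0$, then $|x-y|+|y-z|=|x-z|+2\ell$, while replacing $\min\{x,z\}$ by $y$ in the second term of $\delta$ loses at most $\ell$. So $\delta$ and $d$ are metrics, and
\begin{equation}
\label{sandwich}
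\varrho(x,y)\leq d\big((x,\xi),(y,\zeta)\big)\leq\max\{x,y\}.
\end{equation}
In particular $\diam X=1$. The space $X$ is compact, being a continuous image of $I\times Y$. It is connected because each $I\times\{\xi\}$ is an arc ending at the vertex.

Let $B$ be the ball with center $(x,\xi)$ and radius $r\leq1$. If $r>x$, then $B\supset[0,r)\times Y$ by \eqref{sandwich}, so $\mu(B)\geq r^s$. If $r\leq x$, then
\[
B\supset J\times B_Y\big(\xi,r/(2\theta x)\big),
\]
with $J$ as in Lemma~\ref{L5}. When $r>2\theta x$, the second factor is $Y$, and $\mu(B)\geq m(J)\geq r^s$. When $r\leq2\theta x$, we get $\mu(B)\geq\frac12c_s(2\theta)^{1-s}r^s$, and we fix $\theta=\theta(s)$ so small that this is at least $r^s$. Thus \eqref{lower} holds with $b=1$.

For the upper bound, note that $B\subset[0,3r]\times Y$ if $x\leq2r$, and that
\[
B\subset(x-r,x+r)\times B_Y\big(\xi,2r/(\theta x)\big)
\]
if $x>2r$. In both cases $\mu(B)\leq C_sr^s$. So $X$ is Ahlfors $s$-regular.

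\medskip
\noindent
{\sc The test functions.}
Let $G$ be a positive, convex, nonincreasing function on $(0,1]$ and let $0<\lambda\leq2(s+1)$. We call $(G,\lambda)$ \emph{admissible} if
\begin{equation}
\label{adm}
\lambda\int_x^yG(t)\,dt\leq y\big(G(x)+G(y)\big),\qquad 0<x<y\leq1.
\end{equation}
For such a pair put $U(x)=\lambda\int_x^1G$, and for $0<\eps<1/2$ define
\[
u_\eps(x,\xi)=U(\max\{x,\eps\}),
\qquad
g_\eps(x,\xi)=G(\max\{x,\eps\}).
\]
By convexity, $\lambda\int_x^yG\leq(s+1)(y-x)(G(x)+G(y))$. Together with \eqref{adm}, this gives
\[
|U(x)-U(y)|\leq\varrho(x,y)\big(G(x)+G(y)\big).
\]
The map $x\mapsto\max\{x,\eps\}$ does not increase $\varrho$, so $g_\eps\in D(u_\eps)$ by \eqref{sandwich}. Both functions are bounded, and
\begin{equation}
\label{formulas}
\begin{aligned}
u_\eps^*(t)&=U(\max\{t^{1/s},\eps\}),\qquad 0<t<2^{-s},\\
\Vert g_\eps\Vert_p^p&=\eps^sG(\eps)^p+s\int_\eps^{1/2}G(x)^px^{s-1}\,dx+O(1).
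\end{aligned}
\end{equation}
Here and below, $O$ and $o$ refer to $\eps\to0$ with all other parameters fixed.

\begin{lemma}
\label{L6}
The following pairs are admissible.
\begin{enumerate}
\item[(a)] $G(x)=x^{-1-\beta}$, where $0\leq\beta\leq s-1$, with
\[
\lambda=\lambda(\beta):=\inf_{a>1}\frac{a^{1+\beta}+1}{\int_1^at^{\beta-1}\,dt}.
\]
Moreover, $\lambda(\beta)\geq\lambda(0)=\kappa$.
\item[(b)] $G(x)=x^{-1}(n+\log(1/x))^{-1/s}$, where $n\geq2$, with $\lambda=\kappa(1-1/n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $y=ax$ we have
\[
\int_x^yG=y^{-\beta}\int_1^at^{\beta-1}\,dt,
\qquad
y\big(G(x)+G(y)\big)=y^{-\beta}(a^{1+\beta}+1),
\]
so \eqref{adm} holds. By \eqref{kappa}, $\lambda(0)=\kappa<4<2(s+1)$. Let $\beta>0$. Convexity of the exponential function gives
\[
\int_1^at^{\beta-1}\,dt=\int_0^{\log a}e^{\beta\tau}\,d\tau
\leq\frac{1+a^\beta}{2}\log a\leq\frac{1+a^{1+\beta}}{1+a}\log a,
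\]
whence $\lambda(\beta)\geq\kappa$.

For the upper bound choose $a=(1+\beta)^{1/\beta}$, for which $\int_1^at^{\beta-1}\,dt=1$. Put $q=(1+\beta)^{-1/2}<1$. The inequality $\log(1+\beta)\leq\beta q$ gives $a\leq e^q\leq1+q+q^2\leq2+q^2$. Therefore
\[
\lambda(\beta)\leq(1+\beta)a+1\leq2\beta+4\leq2(s+1).
\]

(b) Write $G(x)=x^{-1}f(\log(1/x))$, where $f(t)=(n+t)^{-1/s}$. Then $-f/n\leq f'<0$ and $f''>0$. Hence $G'=-x^{-2}(f+f')<0$ and $G''=x^{-3}(2f+3f'+f'')>0$. Given $x<y$, put $t=\log(1/y)$ and $\ell=\log(y/x)$. Since $f(t+\ell)\geq e^{-\ell/n}f(t)$, it follows from \eqref{kappa} that
\begin{align*}
y\big(G(x)+G(y)\big)&=e^\ell f(t+\ell)+f(t)\geq\big(e^{(1-1/n)\ell}+1\big)f(t)\\
&\geq\lambda\ell f(t)\geq\lambda\int_t^{t+\ell}f=\lambda\int_x^yG.
\qedhere
\end{align*}
\end{proof}

The next lemma shows that subtracting a constant from $u_\eps$ gains nothing in the limit.

\begin{lemma}
\label{L7}
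Let $q\geq1$, let $\omega>0$ be integrable on $(0,\mu(X))$, and put $\Vert v\Vert=\big(\int_0^{\mu(X)}(v^*)^q\omega\big)^{1/q}$. If $\Vert u_\eps\Vert\to\infty$, then
\[
\inf_{\gamma\in\R}\Vert u_\eps-\gamma\Vert\geq(1-o(1))\Vert u_\eps\Vert.
\]
\end{lemma}

\begin{proof}
On the set $\{x>1/2\}$, whose measure exceeds one, we have $0\leq u_\eps\leq U(1/2)$. Hence $(u_\eps-\gamma)^*\geq|\gamma|-U(1/2)$ on $(0,1)$, and so
\[
|\gamma|\leq C+C\Vert u_\eps-\gamma\Vert,
\]
with $C$ independent of $\eps$ and $\gamma$. Fix $0<\tau<2^{-s}$. We use $u_\eps^*\leq(u_\eps-\gamma)^*+|\gamma|$ on $(0,\tau)$, and $u_\eps^*\leq U(\tau^{1/s})$ on $[\tau,\mu(X))$. Minkowski's inequality gives
\[
\Vert u_\eps\Vert\leq\left(1+C\Big(\int_0^\tau\omega\Big)^{1/q}\right)\Vert u_\eps-\gamma\Vert+C',
\]
where $C'$ depends on $\tau$ but not on $\eps$ or $\gamma$. Now let $\eps\to0$ and then $\tau\to0$.
\end{proof}

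In the rest of the proof $T=\log(1/\eps)$.

\medskip
\noindent
{\sc Exponential integrability.}
Take Lemma~\ref{L6}(a) with $\beta=0$, so that $G(x)=1/x$ and $U(x)=\kappa\log(1/x)$. Then $\Vert u_\eps\Vert_s=O(1)$, $(u_\eps)_X=O(1)$, and $\Vert g_\eps\Vert_s^s=sT+O(1)$ by \eqref{formulas}. On the set $\{x\leq\eps\}$, which has measure $e^{-sT}$, the argument of $\Psi$ equals
\[
t_\eps=\frac{sT+O(1)}{(sT+O(1))^{1/s}}.
\]
Hence $t_\eps^{s'}=sT+O(1)$, and the integral in (1) is at least
\[
e^{-sT}\Psi(t_\eps)=e^{O(1)}\Psi(t_\eps)\exp(-t_\eps^{s'})\longrightarrow\infty.
\]
This also covers \eqref{local}, if we take $R_o=1$ and a ball $B=X$ of radius $2$. For \eqref{ruf}, take $R_o=1$ and divide $u_\eps$ and $g_\eps$ by $(\Vert u_\eps\Vert_s^s+\Vert g_\eps\Vert_s^s)^{1/s}$. The argument of $\Psi$ on $\{x\leq\eps\}$ then has the same form as above. This proves (1).

\medskip
\noindent
{\sc The Lorentz--Sobolev inequality.}
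Let $1\leq p<s$, and take Lemma~\ref{L6}(a) with $\beta=s/p-1\in(0,s-1]$. Then $\lambda(\beta)=\beta H_{s,p}$, so $U(x)=H_{s,p}(x^{-\beta}-1)$. By \eqref{formulas}, $\Vert g_\eps\Vert_p^p=sT+O(1)$ and
\[
\Vert u_\eps\Vert_{p^*,p}^p\geq H_{s,p}^p\int_{\eps^s}^{2^{-s}}\big(1-t^{\beta/s}\big)^p\,\frac{dt}{t}=H_{s,p}^p\,sT+O(1).
\]
Lemma~\ref{L7}, with $q=p$ and $\omega(t)=t^{-p/s}$, shows that $H_{s,p}$ is optimal.

\medskip
\noindent
{\sc The Hansson--Brezis--Wainger inequality.}
Take Lemma~\ref{L6}(b). Then
\[
U(e^{-y})=\lambda s'\big((n+y)^{1/s'}-n^{1/s'}\big),
\qquad
\Vert g_\eps\Vert_s^s=s\log T+O(1).
\]
Let $\omega(t)=t^{-1}\big(\log(\kappa^s\mu(X)/t)\big)^{-s}$, which is integrable on $(0,\mu(X))$ because $s>1$. The substitution $t=e^{-sy}$ gives
\begin{align*}
\int_0^{\mu(X)}(u_\eps^*)^s\omega\,dt
&\geq s\int_{\log2}^T\left(\frac{U(e^{-y})}{sy+\log(\kappa^s\mu(X))}\right)^sdy\\
&=(1+o(1))\Big(\frac{\lambda}{s-1}\Big)^s s\log T.
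\end{align*}
By Lemma~\ref{L7}, the constant in \eqref{hbw} must be at least $\kappa(1-1/n)/(s-1)$. Letting $n\to\infty$ completes the proof of (2).

\medskip
\noindent
{\sc The Sobolev inequality.}
Take Lemma~\ref{L6}(a) with $\beta=(s-p)/(p-1)$. The assumption $p\geq2-1/s$ is equivalent to $\beta\leq s-1$. Since $p(1+\beta)=s+\beta$, \eqref{formulas} gives
\[
\Vert g_\eps\Vert_p^p=(1+s/\beta)\,\eps^{-\beta}+O(1).
\]
Integrating over $\{x\leq\eps\}$ only, and using $\lambda(\beta)\geq\kappa$ and $s/p^*=\beta/p'$, we obtain
\[
\Vert u_\eps\Vert_{p^*}\geq\frac\kappa\beta\,(\eps^{-\beta}-1)\,\eps^{s/p^*}=(1+o(1))\,\frac\kappa\beta\,\eps^{-\beta/p}.
\]
Lemma~\ref{L7}, with $q=p^*$ and $\omega=1$, now shows that
\[
S\geq\frac\kappa\beta\Big(1+\frac s\beta\Big)^{-1/p}=\kappa(s+\beta)^{-1/p}\beta^{-1/p'}.
\]
This is (3), and the theorem is proved.
\end{proof}

\end{document}
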